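\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\CB}{{\cal B}}
\newcommand{\CD}{{\cal D}}
\newcommand{\CN}{{\cal N}}
\newcommand{\CV}{{\cal V}}
\newcommand{\aD}{\overline{\rm D6}}

\begin{document}

\begin{center}
{\Large\bf The Wrapped Branes of a Deconstructed Black Ring}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We find all compact supersymmetric M2-brane probes, pointlike on $T^6$, in the
D6-D6-$\aD$-D0 black ring microstate, with no near-region approximation. Apart
from one rigid sphere, each is the double of a holomorphic curve whose boundary
lies on the surface where the D0-branes sit. The known ellipsoidal brane extends
to an exact solution. It is one member of a family labelled by an arbitrary
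holomorphic function, and there are also membranes of every genus. Their
transverse size is bounded, but their D0-charge is not. A spherical membrane with
a ring of D0-branes of arbitrary density on its equator is a limit of smooth
supersymmetric membranes.
\end{abstract}

\section{Introduction}

The entropy of supersymmetric black holes was first reproduced by counting brane
bound states at weak coupling \cite{SV}. At stronger coupling some of these
states are described by smooth multi-center geometries \cite{BW,BGL}. The
deconstruction proposal \cite{DGSVY} attributes most of the entropy to branes
wrapped inside such a geometry. Its basic object is an M2-brane on the $S^2$ of
the $AdS_3\times S^2$ made by a D6-$\aD$ pair. In IIA this is an ellipsoidal
D2-brane with D0-charge, interpreted as the result of the Myers effect
\cite{Myers}.

Gimon and Levi \cite{GL} carried the construction over to a black ring by adding
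a second D6-brane. They placed the ellipsoid in the near region, and left open
whether it stays supersymmetric when the added brane is taken into account. They
also asked why the D0-charge should be spread evenly over a sphere when the
D0-branes start out on a ring, and whether a torus should appear instead. Later
work has treated the backreaction of the ellipsoids in $AdS_3\times S^2$
\cite{Godel,RV1,RV2}, and branes on the minimal spheres between centers
\cite{MN,TW}. To our knowledge these are the only compact supersymmetric
membranes known in such backgrounds, and it is stated in \cite{DGSVY} that the
two-center base contains no others.

In this note we solve the probe problem in the full ring geometry, for any throat
depth. The results are as follows.
\begin{enumerate}
\item Every compact BPS membrane is either the minimal sphere between the two
D6-branes, or a multiple wrapping of a single D6-$\aD$ cycle obtained by doubling
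a holomorphic curve with boundary. There are no junctions joining three centers.
\item The singly wrapped spheres are given explicitly by one free holomorphic
function on a disc. They include an exact version of the brane of \cite{GL}.
Doubly wrapped membranes exist with every genus. The uniqueness statement of
\cite{DGSVY} fails already for two centers.
\item Any positive analytic density of D0-charge can be added along the equator
of such a sphere, as a limit of smooth BPS membranes of the same energy. The
uniform ellipsoid and the D0-ring thus belong to the closure of one moduli space.
\end{enumerate}

Several ingredients have precedents. Giant gravitons were built from holomorphic
data in \cite{Mikhailov}, and BPS membranes of arbitrary shape and genus in the
plane wave were found in \cite{BKL}. Von Bergmann \cite{vB} observed, for the
folded symplectic $S^4$, that reflecting holomorphic discs through the fold gives
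an infinite-dimensional family of closed surfaces. Here we show that such doubles
are timelike supersymmetric branes in an ambipolar base, and that they exhaust
the possibilities.

In section 2 we describe the background and the supersymmetry condition. In
section 3 we show that the region of reversed signature is convex. We use this in
section 4 to find which cycles can be wrapped, and in section 5 to solve the BPS
equations. Section 6 gives explicit membranes, and section 7 computes their
D0-charge and recovers the ring. Section 8 discusses what remains open.

\section{Background and setup}

In the normalization of \cite{BW}, the microstate of \cite{GL} has the metric
\begin{align}
ds_{11}^2&=-Z^{-2}(dt+k)^2+Z\,ds^2_\CB+ds^2_{T^6},\qquad k=\mu\sigma+\omega,\\
ds^2_\CB&=H^{-1}\sigma^2+H\,d\vec x^{\,2},\qquad d\sigma=\star_3dH .
\end{align}
Here $\sigma=d\tau+\dots$ with $\tau\sim\tau+4\pi$, and
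\begin{gather}
Z=\frac{K^2}{H}+L,\qquad \mu=\frac{K^3}{H^2}+\frac{3KL}{2H}+M,\\
\star_3d\omega=H\,dM-M\,dH+\tfrac32(K\,dL-L\,dK).
\end{gather}
With $r_p=|\vec x-\vec x_p|$, the harmonic functions are
\begin{align}
H&=h+\frac1{r_0}+\frac1{r_1}-\frac1{r_2},&
K&=K_\infty+\frac m2\Big(\frac1{r_1}+\frac1{r_2}\Big),\nonumber\\
L&=L_\infty-\frac{m^2}4\Big(\frac1{r_1}-\frac1{r_2}\Big),&
M&=M_\infty+\frac{m^3}{16}\Big(\frac1{r_1}+\frac1{r_2}\Big)
-\sum_i\frac{d_i}{|\vec x-\vec y_i|}.
\end{align}
The fluxed pair sits at $\vec x_1,\vec x_2$, the pure D6-brane at $\vec x_0$, and
the D0-branes at $\vec y_i$. We write $(q_0,q_1,q_2)=(1,1,-1)$,
$2a=|\vec x_1-\vec x_2|$ and $\rho_0=|\vec x_0-\vec x_2|$. The sphere formed by
the $\tau$-circle over the segment from $\vec x_p$ to $\vec x_q$ is $\Delta_{pq}$.

We take $h\geq0$, which covers Taub-NUT and flat five-dimensional asymptotics,
and we assume that the three centers are not collinear. Otherwise we allow any
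solution of the bubble equations that is regular away from the D0-branes. The
bubble equations put the D0-branes on the surface $H=0$, which we call the
\emph{fold}. Regularity requires $K\ne0$ there, and we choose $K>0$. We also
assume that no D0-brane lies on the segment from $\vec x_1$ to $\vec x_2$.

The base metric changes sign across the fold, but the closed two-forms
\be
X_i=\tfrac12H\epsilon_{ijk}\,dx^j\wedge dx^k+dx^i\wedge\sigma
\ee
are smooth everywhere. Each Killing spinor $\epsilon$ can be normalized so that
its vector bilinear is $\partial_t$. The five-dimensional part of its two-form
bilinear is then $\vec n\cdot\vec X$ for a constant unit vector $\vec n$, and
every $\vec n$ occurs \cite{GGHPR}.

Consider an M2-brane of tension $T$ at a point of $T^6$. We recall the
calibration argument \cite{GPT,GP} in a form that applies on the fold. In a frame
adapted to the timelike worldvolume, $\Gamma_{012}$ is Hermitian, squares to one,
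and anticommutes with $\Gamma_0\Gamma_i$ for transverse $i$. The kappa-symmetry
condition $\Gamma_{012}\epsilon=\epsilon$ therefore makes $\partial_t$ tangent to
the brane. So the worldvolume is ${\mathbb R}\times\Sigma$ for a surface $\Sigma$
in the base. The condition itself is equivalent to
$\epsilon^\dagger\Gamma_{012}\epsilon=\epsilon^\dagger\epsilon$, which says that
$\vec n\cdot\vec X$ restricts on $\Sigma$ to the worldvolume form contracted with
$\partial_t$.

The factors of $Z$ cancel in the determinant of the induced metric $\gamma$, and
the hyper-K\"ahler area identity gives
\be
-\det\gamma=\sum_iX_i(\partial_1,\partial_2)^2 .
\ee
By continuity this holds on the fold too. Thus the brane is timelike and
supersymmetric exactly when $\vec X|_\Sigma$ is everywhere a positive multiple of
$\vec n$. Take $\vec n$ along the $z$-axis, which we call vertical, and set
\be
w=x+iy,\qquad \theta=H\,dz+i\sigma,\qquad \Omega=\theta\wedge dw,\qquad X=X_3 .
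\ee
Since $X_1+iX_2=i\Omega$, the BPS equations are
\be
\Omega|_\Sigma=0,\qquad X|_\Sigma>0. \label{bps}
\ee

By a \emph{membrane} we mean a closed, connected, real-analytic immersed surface
obeying \eqref{bps}. We identify it with its image, and discard it as a probe if
it passes through a D0-brane. Its energy $E=T\int_\Sigma X$ is positive, so its
homology class is nonzero, in line with \cite{TW}.

Off the fold, $\theta$ and $dw$ are the $(1,0)$-forms of a complex structure, and
\be
X=\tfrac i2\big(H\,dw\wedge d\bar w+H^{-1}\theta\wedge\bar\theta\big).\label{X}
\ee
Hence the parts $\Sigma_\pm$ of a membrane with $\pm H>0$ are holomorphic curves.
The orientation of $\Sigma$ is the complex one on $\Sigma_+$ and the opposite one
on $\Sigma_-$.

We will need a second holomorphic function besides $w$. In the gauge
\be
\sigma=d\tau+\sum_pq_p\Big(\frac{z-z_p}{r_p}-1\Big)\,d\arg(w-w_p)
\ee
define
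\be
\Phi=hz+\sum_pq_p\log(r_p+z-z_p),\qquad u=e^{(\Phi+i\tau)/2}.
\ee
The function $\Phi$ is harmonic on ${\mathbb R}^3$ away from the lines $w=w_p$,
and
\be
\partial_z\Phi=H,\qquad 2\,du/u=\theta+2\partial_w\Phi\,dw. \label{du}
\ee
Along the half-line below $\vec x_p$, $u$ acquires a factor $(w-w_p)^{q_p}$. It
follows that $U=(w-w_2)u$ is analytic on the whole base. At each center it is a
standard flat complex coordinate times an analytic function.

\section{The shape of the fold}

In this section we show that the region $\CN=\{H<0\}\subset{\mathbb R}^3$ is
strictly convex. An analogous statement for inverse-square laws is known in the
theory of wireless networks \cite{SINR}.

Suppose that $H=0$ and $\partial_eH=0$ at some point, for a unit vector $\vec e$.
With $b_p=\vec e\cdot(\vec x-\vec x_p)$ we have
\be
\partial_e^2H=3\sum_p\frac{q_pb_p^2}{r_p^5}-\sum_p\frac{q_p}{r_p^3}.
\ee
From $H=0$ we get $1/r_2\geq1/r_0+1/r_1$, and so $\sum q_p/r_p^3<0$. From
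$\partial_eH=0$ and the Cauchy--Schwarz inequality,
\be
\frac{b_2^2}{r_2^6}=\Big(\frac{b_0}{r_0^3}+\frac{b_1}{r_1^3}\Big)^2
\leq\Big(\frac{b_0^2}{r_0^5}+\frac{b_1^2}{r_1^5}\Big)\frac1{r_2},
\ee
so $\sum q_pb_p^2/r_p^5\geq0$. Therefore
\be
H=\partial_eH=0\quad\Longrightarrow\quad\partial_e^2H>0. \label{convex}
\ee
Since $H$ is harmonic, \eqref{convex} cannot hold in all directions at once. So
$\nabla H\neq0$ on the fold, and $\CN$ is locally strictly convex. It is bounded,
because $H>0$ far away. It is connected, because by the minimum principle each
component contains $\vec x_2$. A connected, locally convex domain is convex,
which proves the claim.

In $\CN$ we have $r_1>r_2$, and hence
$2a/r_2^2\geq1/r_2-1/r_1>1/r_0\geq1/(\rho_0+r_2)$. This bounds its size:
\be
r_2<R_{\max}\equiv a+\sqrt{a^2+2a\rho_0}. \label{Rmax}
\ee

Let $\CD$ be the projection of $\CN$ to the $w$-plane. Over $w\in\CD$, the region
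$\CN$ is an interval $z_-(w)<z<z_+(w)$, with $H_z>0$ at $z_+$ and $H_z<0$ at
$z_-$. The functions $z_\pm$ are analytic on $\CD$ and meet continuously on
$\partial\CD$. Along a vertical line with $w\ne w_p$, $\Phi$ rises to a local
maximum $\Phi_-(w)$ at $z_-$, falls to a local minimum $\Phi_+(w)$ at $z_+$, and
rises again. Using $\nabla_wz_\pm=-\nabla_wH/H_z$ and $\nabla_w^2\Phi=-H_z$, we
find
\be
\nabla_w^2\Phi_\pm=-\frac{|\nabla H|^2}{H_z}\bigg|_{z=z_\pm}. \label{lap}
\ee
So $\Phi_-$ and $-\Phi_+$ are subharmonic.

We also need to know how a membrane meets the fold. At such a point $P$ we have
$X=dz\wedge\sigma$, so $dz$ and $\sigma$ form a coframe on $\Sigma$ near $P$. Let
$e_1,e_2$ be the dual frame. Since $\Omega|_\Sigma=0$, every function $F$ whose
differential is a combination of $\theta$ and $dw$ obeys
\be
e_1F=-iH\,e_2F \label{CR}
\ee
on $\Sigma$. Follow the integral curve of $e_1$ through $P$, parametrized by $z$.
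Equation \eqref{CR} gives $dw/dz=O(H)$, so $dH/dz=H_z$ at $P$. If $H_z\neq0$, the
membrane crosses the fold transversally. If $H_z=0$, then also $d^2w/dz^2=0$ at
$P$, and along the curve
\be
H=\tfrac12H_{zz}\,\delta z^2+O(\delta z^3),\qquad
H_z=H_{zz}\,\delta z+O(\delta z^2), \label{rim}
\ee
with $H_{zz}>0$ by \eqref{convex}. In either case $\Sigma_+\cup\Sigma_-$ is dense
in $\Sigma$.

\section{Which cycles can be wrapped}

If $w$ is constant on a membrane, the membrane lies over a vertical line and must
be one of the spheres $\Delta_{pq}$. From now on $w$ is not constant. We will
show that $\vec n$ must then lie along a D6-$\aD$ axis, and that $\Sigma$ meets
only the upper side of the fold.

The first step is to pair up the points of $\Sigma_+$ and $\Sigma_-$. By
\eqref{du}, $dU\wedge dw$ vanishes on $\Sigma$. So for any smooth function
$\varphi(w,\bar w)$ and any integer $l\geq0$,
\be
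0=\int_\Sigma d\big(U^l\varphi\,dw\big)
=\int_\Sigma U^l\,\partial_{\bar w}\varphi\;d\bar w\wedge dw .
\ee
We can choose $\partial_{\bar w}\varphi$ to be any test function. A regular value
$w_*$ of $w|_\Sigma$ has finitely many preimages. None is on the fold, where
$e_1w=0$, and the Jacobian at each has the sign of $H$. Therefore
\be
\sum_{P\in\Sigma,\ w(P)=w_*}{\rm sgn}\,H(P)\;U(P)^l=0\qquad\text{for all }l\geq0.
\ee
By the Vandermonde determinant, each value of $U$ occurs over $w_*$ equally often
on $\Sigma_+$ and on $\Sigma_-$. In particular both parts are nonempty. Moreover,
a dense set of points of $\Sigma_+$ share their values of $w$ and $\Phi$ with a
point of $\CN$, and so satisfy
\be
w\in\CD,\qquad \Phi_+(w)<\Phi<\Phi_-(w). \label{pair}
\ee
Since $w$ is an open map on $\Sigma_+$ and $\CD$ is convex, all of $\Sigma_+$
lies over $\CD$. It splits into open parts $\Sigma_\uparrow$ and
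$\Sigma_\downarrow$, above and below $\CN$.

The second step is a maximum principle. On these two parts define the positive
functions
\be
S_\uparrow=\int_{z_+}^zH\,dz'=\Phi-\Phi_+,\qquad
S_\downarrow=\int_z^{z_-}H\,dz'=\Phi_--\Phi .
\ee
They tend to zero on the boundaries of $\Sigma_\uparrow$ and $\Sigma_\downarrow$,
which lie on the fold. On a holomorphic curve $\Phi=\log|u|^2$ is harmonic, so by
\eqref{lap} both functions are subharmonic, apart from the isolated points with
$w=w_p$. At such a point they are either continuous, in which case they remain
subharmonic, or they tend to $+\infty$. The latter happens only when the range of
integration contains a D6-brane.

By \eqref{pair}, both functions are bounded by
$\Phi_--\Phi_+=\int_{z_-}^{z_+}|H|\,dz'$. This is locally bounded away from
$w=w_2$, so a divergence requires a D6-brane on the vertical line through
$\vec x_2$. If there is none directly above $\vec x_2$, then $S_\uparrow$ is a
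positive, continuous subharmonic function vanishing on the boundary. This is
impossible unless $\Sigma_\uparrow$ is empty. In the same way,
$\Sigma_\downarrow$ is empty unless a D6-brane lies directly below $\vec x_2$.

Since $\Sigma_+$ is nonempty and the centers are not collinear, exactly one
D6-brane is on this line. Reversing $\vec n$ and the orientation of $\Sigma$ if
necessary, we place it above $\vec x_2$. The base does not distinguish the two
D6-branes, so we call it $\vec x_1$; the other case follows by exchanging the
labels $0$ and $1$. We conclude that $\Sigma_\downarrow$ is empty.

Finally, suppose that $\Sigma$ contains a point $P$ of the fold with $H_z\leq0$.
Moving down from $P$ along $e_1$, we immediately reach points with $H>0$ and
$H_z<0$, using \eqref{rim} if $H_z(P)=0$. These points lie over $\CD$, and they
are below $\CN$. This is clear if $H_z(P)<0$. If $H_z(P)=0$, it holds because
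$z_\pm(w)$ are close to $z(P)$, where $H$ is convex in $z$. But
$\Sigma_\downarrow$ is empty, so there is no such $P$. Hence $\Sigma$ meets the
fold only at $z=z_+(w)$ with $w\in\CD$, and it does so transversally.

\section{Solving the BPS equations}

Put $\vec x_{1,2}=(0,0,\pm a)$, so that $w_0\neq0$. Let $\zeta$ be a constant
multiple of $u/(w-w_0)$ if $\vec x_0$ lies directly above $\CN$, and of $u$
otherwise. With $W=w/\zeta$ we have
\be
|\zeta|^2=e^{\Psi}\,\frac{r_1+z-a}{r_2+z+a},\qquad
|W|^2=e^{-\Psi}(r_1-z+a)(r_2+z+a), \label{zW}
\ee
where
\be
\Psi=hz\pm\log\big(r_0\pm(z-z_0)\big)+{\rm const},\qquad \Psi(0)=0,
\ee
and the lower sign goes with the first choice. Away from a vertical half-line
that starts at $\vec x_0$ and misses $\CN$, both functions are analytic on the
base. There $\zeta$ vanishes only on $\Delta_{12}$, and $W$ only over the two
half-axes $|z|\geq a$. From \eqref{du},
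\be
\Omega=2\,d\zeta\wedge dW .
\ee

The geometry enters through two analytic functions on $\CD$,
\be
A_+(w)=\log|W|^2\big|_{z=z_+(w)},\qquad A_-(w)=\log|\zeta|^2\big|_{z=z_-(w)} .
\ee
In terms of them define an open set $\CV\subset{\mathbb C}^2$ and a function $S$
on it,
\be
\CV=\big\{\zeta W\in\CD,\ \log|\zeta|^2<A_-(\zeta W)\big\},\qquad
S=A_+(\zeta W)-\log|W|^2 .
\ee
Since $\partial_z\log|W|^2=-H$, on the base we have $S=\int_{z_+}^zH\,dz'$.

Let $\CB'$ be the part of the base with $z>z_-(w)$ and $(\zeta,W)\in\CV$. On each
vertical line $|\zeta|$ and $|W|$ are monotonic inside $\CN$, and again above
$\CN$, while $\partial_\tau$ rotates their phases oppositely. So each of these
two parts of $\CB'$ maps bijectively onto the subset $S>0$ of $\CV$. (For $w=0$,
the line $\zeta=0$ comes from the segment and the line $W=0$ from the half-axes.)
Near the fold,
\be
S=\tfrac12H_z(z-z_+)^2\big(1+O(z-z_+)\big)=\frac{H^2}{2H_z}\big(1+O(H)\big).
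\label{SH}
\ee
Thus $c={\rm sgn}(H)\sqrt{1-e^{-S}}$ is an analytic coordinate transverse to the
fold, and
\be
\CB'\cong\big\{(\zeta,W,c)\in\CV\times{\mathbb R}:\
c^2=1-|W|^2e^{-A_+(\zeta W)}\big\}. \label{model}
\ee
On the fold $\partial_w\log|W|^2=\partial_wA_+$, so \eqref{du} becomes
\be
i\sigma=2\big(\partial_wA_+\,dw-dW/W\big)=2\,\partial S\qquad(H=0), \label{sig}
\ee
where $\partial$ is the holomorphic differential on ${\mathbb C}^2$.

Let $R$ be a compact connected Riemann surface with boundary, and let
$(\zeta,W):R\to\CV$ be a holomorphic immersion that extends slightly past
$\partial R$. We call it \emph{admissible} if
\be
S>0\ \text{ in the interior of }R,\qquad S=0\ \text{ and }\ dS\neq0\ \text{ on }\partial R .
\ee
Its \emph{double} is the closed surface $c^2=1-e^{-S}$ in $R\times{\mathbb R}$,
which is analytically immersed in the base by \eqref{model}. We can now state the
classification.
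\begin{quote}\it
Up to orientation and the exchange of the two D6-branes, the membranes are
exactly the sphere $\Delta_{01}$ and the doubles of admissible curves. A double
has genus $1-\chi(R)$, class $N\Delta_{12}$ and energy $8\pi aTN$, where $N\geq1$
is the number of zeros of $W$ on $R$. It lies in the cylinder $|w|<R_{\max}$.
\end{quote}

First we check that a double is a membrane. Clearly $\Omega=2\,d\zeta\wedge dW$
vanishes on it, and $X\neq0$ off the fold by \eqref{X}. On the fold its tangent
plane is spanned by $\partial_c$ and a vector $v$ tangent to $\partial R$. The
vector $\partial_c$ is annihilated by $d\zeta$ and $dW$, so
$\sigma(\partial_c)=0$ and $dz(\partial_c)\neq0$. By \eqref{sig}, $\sigma(v)$ is
a nonzero multiple of the normal derivative of $S$. Hence
$X=dz\wedge\sigma\neq0$ there as well, and we orient the surface by $X$.

Conversely, the spheres $\Delta_{12}$ and $\Delta_{02}$ are the doubles of the
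curves $\zeta=0$, so let $\Sigma$ be a membrane with $w$ not constant. By section
4 it meets the fold in analytic curves $\ell\subset\CB'$, transverse to $e_1$.
Locally the image of $\ell$ in ${\mathbb C}^2$ is an analytic arc, which lies in
a unique smooth complex curve $F(\zeta,W)=0$. On $\Sigma$ the function $F$
vanishes along $\ell$ and satisfies \eqref{CR}. That equation expresses the
derivative transverse to $\ell$ in terms of the tangential one. By induction all
derivatives of $F$ vanish on $\ell$, and so $F=0$ on $\Sigma$ near $\ell$.

Next, $\sigma\neq0$ along $\ell$, because the kernel of $\sigma$ on $\Sigma$ is
spanned by $e_1$. By \eqref{sig}, $dS\neq0$ on the curve $F=0$. So near $\ell$
the membrane coincides with the double of $\{F=0,\ S\geq0\}$. It follows that the
closure $R$ of any component of $\Sigma_-$ is an admissible curve. Its double
shares an open set with $\Sigma$. Both are closed, connected and analytic, so
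they have the same image.

A double has Euler number $2\chi(R)$, which gives its genus. It misses the disc
over the half-line from $\vec x_0$, and it meets the disc $W=0$ above $\vec x_1$
in $N$ points, counted positively with multiplicity. These two intersection
numbers fix the class to be $N\Delta_{12}$. The energy follows from
$\int_{\Delta_{12}}X=8\pi a$, and its positivity gives $N\geq1$. The last claim
follows from $w\in\CD$ and \eqref{Rmax}.

Let us review where this leaves us. A class such as $\Delta_{12}+\Delta_{02}$ has
a positive BPS mass, but no connected membrane attains it. The classes
$N\Delta_{12}$, on the other hand, are represented by curves with a free
boundary, and these are very flexible.

\section{Sample membranes}

We start with all the singly wrapped spheres. Here $R$ is the disc $|\xi|\leq1$
and $W$ has one zero. We fix the coordinate by $W(0)=0$ and $W'(0)>0$. Then
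$w(\xi)=\zeta W$ is a holomorphic map to $\CD$ with $w(0)=0$, which we call the
\emph{profile}. The boundary condition $S=0$ is a linear Dirichlet problem for
$\log|W/\xi|$, with the unique solution
\be
W(\xi)=\xi\,\exp\bigg(\frac1{4\pi}\int_0^{2\pi}
\frac{e^{i\vartheta}+\xi}{e^{i\vartheta}-\xi}\,
A_+\big(w(e^{i\vartheta})\big)\,d\vartheta\bigg),\qquad \zeta=\frac wW .
\label{schwarz}
\ee
Spheres with $N>1$ are obtained by replacing the prefactor $\xi$ with a Blaschke
product whose zeros are also zeros of $w$.

Let $G$ be the positive Dirichlet Green function of the disc. It obeys
$|\nabla_\xi G|\leq1/(\pi|\xi-\xi'|)$. By \eqref{lap},
$\nabla_w^2A_+=\kappa(w)\equiv|\nabla H|^2/H_z$, evaluated at $z_+$, and so
\be
S(\xi)=-\log|\xi|^2-\int G(\xi,\xi')\,\kappa\big(w(\xi')\big)\,
|w'(\xi')|^2\,d^2\xi' . \label{green}
\ee
The singly wrapped spheres correspond one-to-one with the profiles for which
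\eqref{schwarz} is admissible.

Every profile with $\sup|w'|$ small enough is of this kind. The integral in
\eqref{green} vanishes on the boundary and has gradient $O(\sup|w'|^2)$. Hence
$S>0$ inside, and $dS\neq0$ for $\xi\neq0$. Together with $W'(0)\neq0$, this also
shows that the curve is immersed. It lies in $\CV$ because $\zeta$ and $w$ are
small. The moduli space is therefore infinite-dimensional in every one of our
backgrounds.

Membranes of any genus $g\geq0$ are just as easy to write down. Choose distinct
numbers $b_i$ with $|b_i|^2<e^{A_+(0)}$, and take the smooth curve
\be
\zeta^2=\varepsilon^2\prod_{i=1}^{g+1}(W-b_i).
\ee
As $\varepsilon\to0$ we have $w\to0$ for bounded $W$, and the condition $S\geq0$
becomes $|W|^2\leq e^{A_+(0)}$. No branch point lies on the boundary of this
disc. So for small $\varepsilon\ne0$ we get an admissible curve, which is a
double cover of a disc with $g+1$ branch points. It has $\chi(R)=1-g$, and its
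double is a membrane of genus $g$ with $N=2$. In particular there are BPS tori.

The brane of \cite{GL} corresponds to constant $\zeta$. In spheroidal coordinates
$r_{1,2}=a(\cosh\beta\mp\cos\eta)$, equation \eqref{zW} shows that this surface is
\be
e^{\Psi/2}\tanh\frac\beta2=\tanh\frac{\beta_0}2,\qquad \arg\zeta={\rm const}.
\label{egg}
\ee
The argument just given shows that it has an exactly BPS compact component for
small $\beta_0$. Now fix any $\beta_0>0$ and the direction of $\vec x_0$, and let
$ah$ and $a/\rho_0$ tend to zero. Then $\Psi\to0$, with all derivatives, on
bounded sets in $\vec x/a$. The ellipsoid $\beta=\beta_0$ is a regular level set
of $\zeta$ at $\Psi=0$, and $X\neq0$ on it. So \eqref{egg} has a compact component
that converges to the ellipsoid and is exactly BPS. This confirms the expectation
of \cite{GL}. The convergence is not uniform in $\beta_0$, since no membrane
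extends beyond $R_{\max}\approx\sqrt{2a\rho_0}$, which is much less than $\rho_0$.

The doubling construction also applies to the two-center base of \cite{DGSVY},
where $\Psi=0$ and $\sin\eta=|W|(1-|\zeta|^2)/2a$. Consider the curves
\be
\zeta=\varepsilon\Big(\frac W{2a}\Big)^j,\qquad
0<|\varepsilon|^2<\frac{(2j)^{2j}}{(2j+1)^{2j+1}},\qquad j=1,2,\dots
\ee
Along them $|W|(1-|\zeta|^2)/2a$ increases with $|W|$ until $|\zeta|^2=1/(2j+1)$.
The bound on $\varepsilon$ says that its maximum exceeds one. So each curve
reaches the fold $\sin\eta=1$ transversally, and doubles to a compact BPS sphere
that is not one of the ellipsoids.

\section{D0-charge and rebuilding the ring}

We now compute the D0-charge and show how a ring of D0-branes arises from these
membranes. Give a membrane a small velocity $v$. To first order in $v$, its
Nambu--Goto density is $(dt+k)\wedge X$ evaluated on
$(\partial_t+v,\partial_1,\partial_2)$. The Wess--Zumino term does not contribute,
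because the three-form potential has two legs on $T^6$. The momentum density along
$v$ is therefore $-T\,\iota_v(k\wedge X)$. The D0-charge is the momentum along
$-2\partial_\tau$. Using $\iota_{\partial_\tau}X=-dz$, we obtain
\be
Q=\int_\Sigma\nu,\qquad \nu=2T\big(\mu H\,dx\wedge dy+\omega\wedge dz\big).
\label{charge}
\ee
The form $\nu$ is smooth on $\Sigma$, being the momentum density of a smooth
timelike brane. It vanishes on $\Delta_{12}$.

As a check, in the near limit of \cite{GL} one has, with $\phi=\arg w$,
\be
\mu=\frac{m^3}{4a}\Big(\frac{\cosh\beta}{\cos^2\eta}-1\Big),\qquad
\omega=-\frac{m^3}{2a}\,\frac{(\cosh\beta-1)\sin^2\eta}{\cosh^2\beta-\cos^2\eta}\,d\phi .
\ee
On the ellipsoid, \eqref{charge} gives
\be
\nu=2m^3T\sinh^2\frac{\beta_0}2\,\sin\eta\,d\eta\wedge d\phi,\qquad
Q=8\pi m^3T\sinh^2\frac{\beta_0}2 .
\ee
This is the uniform density found there.

Return to the exact geometry, and let $\Sigma$ be any singly wrapped sphere that
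avoids the D0-branes. It consists of two copies of the disc, glued along the
equator $\xi=e^{i\vartheta}$. The equator lies on the fold, which is where the
bubble equations allow D0-branes to sit. We will prove the following.
\begin{quote}\it
For every positive analytic function $f(\vartheta)$ there are singly wrapped
spheres $\Sigma_j$ that converge to $\Sigma$ uniformly in ${\mathbb R}^3$, and
smoothly away from the equator, whose charge densities converge as measures to
$\nu$ plus the line density $f\,d\vartheta$ on the equator.
\end{quote}

Let $w(\xi)$ be the profile of $\Sigma$, and let
$\lambda(\vartheta)=-\partial S/\partial|\xi|>0$ on the equator. Choose $p(\xi)$
holomorphic and without zeros on the closed disc, with boundary modulus
\be
|p|^2=\frac{f\sqrt{\lambda H_z}}{2\sqrt\pi\,TK^3}. \label{p}
\ee
We define $\Sigma_j$ by inserting in \eqref{schwarz} the profile
\be
w_j=w+j^{-3/4}\xi^jp(\xi),\qquad
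w_j'=w'+j^{1/4}\xi^{j-1}p\,\big(1+O(1/j)\big). \label{wj}
\ee

We first show that $w_j$ is admissible for large $j$. The source
$\kappa|w'|^2$ in \eqref{green} changes by $O(j^{-3/4}+j^{1/2}|\xi|^{j-1})$. Also,
uniformly in $\xi$,
\be
\int\frac{|\xi'|^{j-1}}{|\xi-\xi'|}\,d^2\xi'=O\Big(\frac{\log j}j\Big),
\ee
as one sees by separating the region $|\xi-\xi'|<1/j$ and doing the angular
integral in the remainder. Hence
\be
\sup|\nabla(S_j-S)|=O(j^{-1/2}\log j). \label{C1}
\ee
Both functions vanish on the boundary, and $S\geq{\rm const}\,(1-|\xi|)$. So
$S_j/S\to1$ uniformly, and $dS_j\neq0$ in a fixed neighborhood of the boundary.
In the interior $(\zeta_j,W_j)$ converges with all derivatives, by
\eqref{schwarz}. The curve is therefore immersed, with $S_j>0$ inside. Near the
boundary $|\zeta_j|^2=|w_j|^2e^{S_j-A_+(w_j)}$ converges uniformly, so the curve
stays in $\CV$. The height $z$ on either sheet is a continuous function of $w$ and
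$S$, so it converges uniformly too.

It remains to find the charge in a collar $1-\delta<|\xi|<1$ on both sheets, since
outside the collar $\nu_j\to\nu$ smoothly. We let $j\to\infty$ first, and then
$\delta\to0$. In the collar $\omega$ is bounded and $\mu H=K^3/H+O(1)$. Because
the orientation flips with the sign of $H$, on both sheets
\be
\frac{dx\wedge dy}H=\frac{|w_j'|^2}{|H|}\,d^2\xi,\qquad
|H|=\sqrt{2\lambda H_z(1-|\xi|)}\;\big(1+o(1)\big). \label{collar}
\ee
The second equation follows from \eqref{SH} and \eqref{C1}, with $\lambda$ and
$H_z$ evaluated on the equator of $\Sigma$.

Now expand $|w_j'|^2$ using \eqref{wj}, and use
$\int_0^1s^n(1-s)^{-1/2}ds\sim\sqrt{\pi/n}$. The term $|w'|^2$ contributes
$O(\delta^{1/2})$, and the cross term contributes $O(j^{-1/4})$. The last term
concentrates on the equator. On each sheet it gives the line density
\be
j^{1/2}\sqrt{\frac\pi{2j}}\;\frac{|p|^2}{\sqrt{2\lambda H_z}}\,d\vartheta
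=\frac{\sqrt\pi\,|p|^2}{2\sqrt{\lambda H_z}}\,d\vartheta .
\ee
Multiplying by $2TK^3$ and adding the two sheets, we get exactly $f\,d\vartheta$
by \eqref{p}.

The other terms of \eqref{charge} drop out. We have just seen that
$I_j=\int_{\rm collar}|w_j'|^2|H|^{-1}d^2\xi$ stays bounded. The bounded part of
$\mu H$ thus contributes $O(I_j\sup|H|)=O(\delta^{1/2})$. For the $\omega$ term,
note that \eqref{X} reads $X=|H|\big(|w_j'|^2+|\nabla_\xi z|^2\big)d^2\xi$ on each
sheet. By Cauchy--Schwarz,
\be
\int_{\rm collar}|\omega\wedge dz|\leq{\rm const}\,
\Big(I_j\int_{\rm collar}X\Big)^{1/2}.
\ee
The total $\int X=8\pi a$ does not depend on $j$, and the integral outside the
collar converges. So $\int_{\rm collar}X$ tends to its value on $\Sigma$, which
vanishes as $\delta\to0$. This completes the proof.

In particular, take $\Sigma=\Delta_{12}$ and $f$ large. The estimates are uniform
if $p$ is multiplied by a number between $0$ and $1$, and at fixed $j$ the charge
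depends continuously on that number. So every value $Q>0$ is carried by a smooth
BPS sphere lying arbitrarily close to the segment between the D6 and the $\aD$.
The bound \eqref{Rmax} limits the size of a membrane, but not its D0-charge.

\section{Discussion}

We have determined the compact BPS membranes of the black ring microstate, and
this answers the geometric questions of \cite{GL} at the level of probes. The
dipole brane survives in the full geometry, in the corrected form \eqref{egg}.
Its uniform charge density is a property of the lowest mode of the profile,
$w\propto\xi$. High modes push the charge to the equator, and in the limit they
give a ring of D0-branes. Tori do exist, but like every other membrane they wrap
a nontrivial cycle. A ring of D0-branes on its own therefore cannot expand into a
BPS membrane, whereas a ring on the equator of a wrapped brane can be absorbed
into it.

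The scope of these results should be kept in mind. We have treated analytic
membranes at a point of $T^6$, with $h\geq0$ and non-collinear centers. The
convexity argument allows any number of D6-branes, but uses the fact that there
is only one $\aD$. We have not derived the membranes from the non-Abelian
D0-brane action. Nor have we included backreaction. For a compact internal space
that requires cancelling the tadpole discussed in \cite{RV2,TW}, which our branes
share with the ellipsoids.

The most interesting open problem is quantization. A shift of $\tau$ acts on
\eqref{schwarz} by rotating $\xi$, so the coefficient of $\xi^n$ in the profile
has $n$ units of D0-charge, for each $n\geq1$. This suggests that a single wrapped
membrane carries the states of a chiral boson, which the count of \cite{DGSVY}
does not include. Establishing this would require control of the symplectic form
on the whole space of admissible profiles, which we have not attempted.

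\begin{thebibliography}{99}

\bibitem{SV} A.~Strominger and C.~Vafa, ``Microscopic origin of the
Bekenstein-Hawking entropy,'' hep-th/9601029.

\bibitem{BW} I.~Bena and N.~P.~Warner, ``Bubbling supertubes and foaming black
holes,'' hep-th/0505166.

\bibitem{BGL} P.~Berglund, E.~G.~Gimon and T.~S.~Levi, ``Supergravity microstates
for BPS black holes and black rings,'' hep-th/0505167.

\bibitem{DGSVY} F.~Denef, D.~Gaiotto, A.~Strominger, D.~Van den Bleeken and
X.~Yin, ``Black hole deconstruction,'' hep-th/0703252.

\bibitem{Myers} R.~C.~Myers, ``Dielectric-branes,'' hep-th/9910053.

\bibitem{GL} E.~G.~Gimon and T.~S.~Levi, ``Black ring deconstruction,''
arXiv:0706.3394.

\bibitem{Godel} T.~S.~Levi, J.~Raeymaekers, D.~Van den Bleeken, W.~Van Herck and
B.~Vercnocke, ``G\"odel space from wrapped M2-branes,'' arXiv:0909.4081.

\bibitem{RV1} J.~Raeymaekers and D.~Van den Bleeken, ``Unlocking the
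axion-dilaton in 5D supergravity,'' arXiv:1407.5330.

\bibitem{RV2} J.~Raeymaekers and D.~Van den Bleeken, ``Microstate solutions from
black hole deconstruction,'' arXiv:1510.00583.

\bibitem{MN} E.~J.~Martinec and B.~E.~Niehoff, ``Hair-brane ideas on the
horizon,'' arXiv:1509.00044.

\bibitem{TW} A.~Tyukov and N.~P.~Warner, ``Supersymmetry and wrapped branes in
microstate geometries,'' arXiv:1608.04023.

\bibitem{Mikhailov} A.~Mikhailov, ``Giant gravitons from holomorphic surfaces,''
hep-th/0010206.

\bibitem{BKL} D.~Bak, S.~Kim and K.~Lee, ``All higher genus BPS membranes in the
plane wave background,'' hep-th/0501202.

\bibitem{vB} J.~von Bergmann, ``Pseudo-holomorphic maps into folded symplectic
four-manifolds,'' math/0511597, section 2.

\bibitem{GGHPR} J.~P.~Gauntlett, J.~B.~Gutowski, C.~M.~Hull, S.~Pakis and
H.~S.~Reall, ``All supersymmetric solutions of minimal supergravity in five
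dimensions,'' hep-th/0209114.

\bibitem{GPT} J.~Gutowski, G.~Papadopoulos and P.~K.~Townsend, ``Supersymmetry
and generalized calibrations,'' hep-th/9905156.

\bibitem{GP} J.~P.~Gauntlett and S.~Pakis, ``The geometry of D=11 Killing
spinors,'' hep-th/0212008.

\bibitem{SINR} C.~Avin, Y.~Emek, E.~Kantor, Z.~Lotker, D.~Peleg and L.~Roditty,
``SINR diagrams: towards algorithmically usable SINR models of wireless
networks,'' arXiv:0811.3284.

\end{thebibliography}

\end{document}
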